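\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\swapnumbers \numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\dTC}{dTC}
\DeclareMathOperator{\idTC}{idTC}
\DeclareMathOperator{\vdTC}{vdTC}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dcat}{dcat}
\DeclareMathOperator{\idcat}{idcat}
\DeclareMathOperator{\vdcat}{vdcat}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}
\def\C{{\mathbb C}}\def\F{{\mathbb F}}\def\B{{\mathcal B}}
\def\one{{\mathbf 1}}

\begin{document}

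\title[Intertwining TC]{Intertwining and Varying Distributional Topological Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dranishnikov and Jauhari proposed two invariants, $\idTC$ and $\vdTC$, for robots that travel in pieces and whose pieces can exchange identities or mass. We prove that the rational zero-divisor cup-length is a lower bound for $\idTC$. This computes $\idTC$ for the standard configuration spaces; no value above $2$ seems to have been known. In contrast, $\vdTC(X)=1$ for every non-contractible $X$. We also compute $\idTC$ exactly for high powers of a mod $p$ Moore space. The answer is $(2+o(1))\log p/\log\log p$, while the distributional topological complexity of these spaces is at least $p-1$. The same results hold for the corresponding versions of the LS-category.
\end{abstract}

\maketitle

\section{Introduction}

Consider a robot whose positions form a space $X$. Unless $X$ is contractible, no rule for moving it from $x$ to $y$ can be continuous in $(x,y)$, and Farber's topological complexity $\TC(X)$ measures this failure~\cite{Fa}. Dranishnikov and Jauhari~\cite{DJ}, and independently Knudsen and Weinberger~\cite{KW}, restored continuity by letting the robot travel in several weighted pieces. The least sufficient number of pieces, minus one, is the distributional topological complexity $\dTC(X)$.

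In that model the rule must describe the route of every piece continuously. An observer, however, sees only a moving distribution of mass. The last section of~\cite{DJ} proposes two models in which only this visible motion has to be continuous. In the first, the pieces keep their weights but can exchange identities when they meet. In the second, they can also exchange mass. The resulting invariants are the intertwining distributional topological complexity $\idTC$ and the varying distribution complexity $\vdTC$. They satisfy
$$\vdTC(X)\le\idTC(X)\le\dTC(X)\le\TC(X),$$
and there is a parallel chain $\vdcat\le\idcat\le\dcat\le\cat$ for the LS-category.

How much does the robot gain from these abilities? Jauhari~\cite{J} developed the theory of the intertwining invariants. He showed that $\idTC=1$ for the classifying space of Higman's group, and he found cohomological conditions under which $\idcat$ and $\idTC$ exceed $1$. To our knowledge, no space was known for which either of them exceeds $2$. The difficulty is that the pieces, and even their weights, need not vary continuously with $(x,y)$.

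Our main theorem says that intertwining gains nothing against rational cohomology.

\begin{thm}\label{A}
For every path-connected metric ANR $X$, the rational cup-length is a lower bound for $\idcat(X)$, and the rational zero-divisor cup-length is a lower bound for $\idTC(X)$.
\end{thm}

This strengthens the rational lower bounds of~\cite{DJ}. It gives $\idTC=\TC$ for spheres, tori, orientable surfaces, complex projective spaces and Euclidean configuration spaces.

The proof is modeled on Bott's vanishing theorem for foliations~\cite{Bo}. If everything were smooth, a zero-divisor would be represented by a form in the ideal generated by the differentials of the $n$ weights. Only $n-1$ of these are independent, so a product of $n$ such forms would vanish. In the actual proof we round the masses by Dirichlet's approximation theorem and replace differentials by differences of roundings. The rounding takes us to symmetric powers of $X$, which are also the source of the lower bounds in~\cite{DJ,J}.

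The exchange of mass, on the other hand, removes every obstruction: two pieces are always enough.

\begin{thm}\label{B}
If a path-connected metric ANR $X$ is not contractible, then $\vdcat(X)=\vdTC(X)=1$.
\end{thm}

Against torsion, intertwining gains more than an exponential amount, even for simply connected finite complexes. In Definition~\ref{nu} we attach to a prime $p$ a number $\nu(p)$, defined in terms of equal sub-sums of weights.

\begin{thm}\label{C}
Let $p$ be an odd prime and $M=S^3\cup_pe^4$. For all sufficiently large $k$,
$$\idcat(M^k)=\idTC(M^k)=\nu(p)-1,\qquad \dTC(M^k)\ge\dcat(M^k)\ge p-1.$$
Moreover, $\nu(p)=(2+o(1))\log p/\log\log p$ as $p\to\infty$.
\end{thm}

We recall the definitions in Section~\ref{Inv} and prove Theorem~\ref{B} in Section~\ref{Var}. Section~\ref{Low} contains the proof of Theorem~\ref{A} and its counterparts mod $p$. In Section~\ref{Up} we construct intertwining algorithms. Section~\ref{Comp} collects the computations, among them Theorem~\ref{C}, and Section~\ref{Epi} lists some questions that remain open.

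\section{Distributional Numerical Invariants}\label{Inv}

Throughout, $X$ is a path-connected metric ANR, $Z$ is a metric space, and $I=[0,1]$. We write $[n]=\{1,\dots,n\}$. For $S\subset[n]$, we denote by $\one_S$ the indicator vector of $S$ and put $\lambda(S)=\sum_{i\in S}\lambda_i$ for a vector $\lambda$. Also, $\one=\one_{[n]}$, and $\Delta^{n-1}\subset\R^n$ is the standard simplex.

\subsection{Paths of measures}
Let $\B_n(X)$ be the space of probability measures on $X$ with at most $n$ atoms and no other mass, equipped with the L\'evy--Prokhorov metric. A sequence $\mu_j$ converges to $\mu$ if and only if
\begin{equation}\label{conv}
\mu_j(B)\to\mu(\{x\})
\end{equation}
for every atom $x$ of $\mu$ and every sufficiently small ball $B$ centered at $x$. In particular, $\sum\lambda_i\delta_{x_i}$ depends continuously on $(\lambda,x_1,\dots,x_n)\in\Delta^{n-1}\times X^n$.

A path $\alpha$ in $\B_n(X)$ is \emph{resolvable} if
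$$\alpha(t)=\sum_{i=1}^n\lambda_i\delta_{\gamma_i(t)}$$
for some $\lambda\in\Delta^{n-1}$ and some paths $\gamma_1,\dots,\gamma_n$ in $X$. We call $(\lambda,\gamma)$ a \emph{resolution} of $\alpha$ with \emph{weights} $\lambda$. The path is \emph{locally resolvable} if for every $t$ its restrictions to short intervals $[t-\epsilon,t]$ and $[t,t+\epsilon]$ in $I$ are resolvable.

\begin{defn}[\cite{DJ}]
An \emph{$n$-intertwining homotopy} from $f:Z\to X$ to $g:Z\to X$ is a continuous map $H:Z\times I\to\B_n(X)$ such that $H(z,0)=\delta_{f(z)}$, $H(z,1)=\delta_{g(z)}$, and every path $H(z,\cdot)$ is resolvable.

The number $\idTC(X)$ is the least $n$ such that there is an $(n+1)$-intertwining homotopy between the two projections $X\times X\to X$. The number $\idcat(X)$ is the least $n$ such that there is one from the identity of $X$ to a constant map. Replacing ``resolvable'' by ``locally resolvable'' defines $\vdTC(X)$ and $\vdcat(X)$.
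\end{defn}

Restriction to $X\times\{x_0\}$ gives $\idcat\le\idTC$ and $\vdcat\le\vdTC$. The invariants $\dTC$ and $\dcat$ are obtained by requiring that the measure $\sum\lambda_i\delta_{\gamma_i}$ on the path space be chosen continuously in $z$.

\subsection{A model for cohomology}
Let $\Bbbk$ be $\Q$ or $\F_p$. Let $K_d$ be the geometric realization of the reduced free $\Bbbk$-module on the simplicial sphere $(S^1)^{\wedge d}$. It is a countable CW complex of type $K(\Bbbk,d)$ and a topological $\Bbbk$-vector space, with $\Bbbk$ discrete. The smash product gives bilinear associative pairings $K_d\times K_e\to K_{d+e}$ that induce the cup product (see~\cite{Mc}). As a CW complex, $K_d$ is an absolute neighborhood extensor for metric spaces~\cite{Ko}. So Borsuk's homotopy extension theorem holds for maps to $K_d$ and arbitrary closed subsets of metric spaces.

We represent a class in $H^d(X;\Bbbk)$ by a map $a:X\to K_d$ and extend $a$ linearly to formal sums of points. This extension is continuous on each symmetric power $SP^q(X)=X^q/S_q$.

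\section{Varying Distribution}\label{Var}

The following algorithm keeps one piece at $x$ and one at $y$. The piece at $y$ repeatedly returns to $x$ to pick up more mass.

\begin{proof}[Proof of Theorem~\ref{B}]
Since $\B_1(X)=X$, both invariants are positive. It remains to show that $\vdTC(X)\le1$.

Every point of $X\times X$ has a neighborhood on which a path from $x$ to $y$ can be chosen continuously in $(x,y)$. This property passes to disjoint unions of open sets. So, by paracompactness, there is a countable locally finite open cover $U_1,U_2,\dots$ of $X\times X$ with continuous families of paths $\gamma_i(z)$ from $x$ to $y$, where $z=(x,y)\in U_i$.

Take a partition of unity $\{\phi_i\}$ such that the closed support of $\phi_i$ lies in $U_i$. Take functions $\tau_i:X\times X\to I$ with closed support in $U_i$ that equal $1$ on the support of $\phi_i$. Put $s_0=0$ and $s_i=\phi_1+\dots+\phi_i$. For $u\in[-1,1]$ let
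$$e_i(z,u)=\gamma_i(z)\bigl(1-\tau_i(z)(1-|u|)\bigr)\quad\text{if } z\in U_i,$$
and let $e_i(z,u)=y$ otherwise. Then $e_i$ is continuous and $e_i(z,\pm1)=y$. Define
$$H_i(z,u)=\begin{cases}(1-s_{i-1}(z))\,\delta_x+s_{i-1}(z)\,\delta_{e_i(z,u)},&u\le0,\\ (1-s_i(z))\,\delta_x+s_i(z)\,\delta_{e_i(z,u)},&u\ge0.\end{cases}$$
The two formulas agree at $u=0$. Indeed, if $s_{i-1}(z)\ne s_i(z)$, then $\tau_i(z)=1$ and $e_i(z,0)=x$, so both give $\delta_x$.

We have $H_1(z,-1)=\delta_x$ and $H_i(z,1)=H_{i+1}(z,-1)$. Run $H_i$ during the time interval $[1-2^{1-i},1-2^{-i}]$ and take the value $\delta_y$ at time $1$. Every point has a neighborhood on which $H_i=\delta_y$ for all large $i$. Hence we obtain a continuous map $X\times X\times I\to\B_2(X)$, and each of its paths is a concatenation of finitely many resolvable paths.
\end{proof}

\section{Lower Bounds}\label{Low}

In Subsections~\ref{round}--\ref{vanish} we fix an $n$-intertwining homotopy $H$ from $f:Z\to X$ to $g:Z\to X$. We put
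$$c=(n+1)!,\qquad \epsilon=\frac1{2c},\qquad Q=Q(n)=(2nc)^n.$$

\subsection{Rounding}\label{round}
For a real number $r$, let $\|r\|$ be its distance to $\Z$. When $\|r\|<1/2$, let $\langle r\rangle$ be the nearest integer. For $1\le q\le Q$ define
$$A_q=\{z\in Z\mid \|qH(z,t)(E)\|\le\epsilon\ \text{ for all } t\in I \text{ and } E\subset X\}.$$
For $z\in A_q$, consider the finite formal sum
$$h_q(z,t)=\sum_{x\in X}\bigl\langle qH(z,t)(\{x\})\bigr\rangle\,x.$$
These definitions do not involve a choice of resolution.

\begin{lemma}\label{rounding}
\begin{enumerate}
\item The sets $A_1,\dots,A_Q$ form a closed cover of $Z$.
\item Let $z\in A_q$ and let $(\lambda,\gamma)$ be any resolution of $H(z,\cdot)$. There is $w\in\Q^n$ with $\sum w_i=q$ such that $h_q(z,t)=\sum_iw_i\gamma_i(t)$ for all $t$.
\item The map $h_q:A_q\times I\to SP^q(X)$ is a homotopy from $z\mapsto q\,f(z)$ to $z\mapsto q\,g(z)$.
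\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $z_j\to z$ with $z_j\in A_q$. By \eqref{conv}, the number $H(z,t)(E)$ is the limit of $H(z_j,t)(E')$, where $E'$ is a union of small balls around the atoms of $H(z,t)$ that lie in $E$. So $A_q$ is closed.

Given $z$, let $\lambda$ be the weights of a resolution. By Dirichlet's theorem on simultaneous approximation, there is $q\le(2nc)^n$ with $\|q\lambda_i\|\le 1/(2nc)$ for all $i$. Every $H(z,t)(E)$ has the form $\lambda(S)$, so $z\in A_q$.

(2) Let $\mathcal S$ be the family of all sets $S(t,E)=\{i\mid\gamma_i(t)\in E\}$. Then $\|q\lambda(S)\|\le\epsilon$ for $S\in\mathcal S$. The linear relations among the vectors $\one_S$, $S\in\mathcal S$, are spanned by those of minimal support. Such a relation involves at most $n+1$ vectors. By Cramer's rule, it can be written as $\sum c_S\one_S=0$ with integers $|c_S|\le n!$. Thus $\sum|c_S|\le c$.

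Since $\sum c_S\lambda(S)=0$, the integer $\sum c_S\langle q\lambda(S)\rangle$ has absolute value at most $c\epsilon=1/2$. So it is zero. Therefore $\one_S\mapsto\langle q\lambda(S)\rangle$ extends to a linear form on $\Q^n$. In other words, there is $w\in\Q^n$ with
\begin{equation}\label{linear}
w(S(t,E))=\langle qH(z,t)(E)\rangle\quad\text{for all $t$ and $E$.}
\end{equation}
Taking $E=X$ and $E=\{x\}$ proves (2).

(3) The coefficients of $h_q(z,t)$ are non-negative integers, and by (2) their sum is $q$. By \eqref{linear}, the number of points of $h_q(z,t)$ in a set $E$, counted with multiplicity, is $\langle qH(z,t)(E)\rangle$.

Take disjoint small balls around the atoms of $H(z,t)$. Let $(z',t')\in A_q\times I$ be close enough to $(z,t)$. By \eqref{conv} and the inequality $\epsilon\le1/4$, the sums $h_q(z',t')$ and $h_q(z,t)$ have the same number of points in each ball. These numbers add up to $q$, so $h_q(z',t')$ has no other points. This proves continuity. The values at $t=0$ and $t=1$ are clear.
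\end{proof}

\subsection{An identity for the roundings}
The next lemma says that the weights have only $n-1$ degrees of freedom. The symmetric group $S_{n+1}$ acts on $\{0,\dots,n\}$.

\begin{lemma}\label{identity}
Let $z\in A_{q_0}\cap\dots\cap A_{q_n}$ and put $\mu_l(t)=q_l^{-1}h_{q_l}(z,t)$. For all $t_1,\dots,t_n\in I$, the equality
$$\sum_{\pi\in S_{n+1}}\sgn(\pi)\bigotimes_{i=1}^n\bigl(\mu_{\pi(i)}(t_i)-\mu_{\pi(i-1)}(t_i)\bigr)=0$$
holds in the free $\Z[1/Q!]$-module on the set $X^n$.
\end{lemma}

\begin{proof}
It suffices to prove the equality over $\Q$. Choose one resolution $(\lambda,\gamma)$ of $H(z,\cdot)$. By Lemma~\ref{rounding}(2), there are vectors $v_0,\dots,v_n\in\Q^n$ with coordinate sum $1$ such that $\mu_l(t)$ is the image of $v_l$ under the linear map that sends the $j$-th basis vector to $\gamma_j(t)$. So it suffices to prove that
$$\Theta=\sum_\pi\sgn(\pi)\,(v_{\pi(1)}-v_{\pi(0)})\otimes\dots\otimes(v_{\pi(n)}-v_{\pi(n-1)})$$
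is zero.

Expand the product. A monomial in which an index is repeated omits two of the indices $\pi(0),\dots,\pi(n)$. It cancels against the monomial obtained by transposing these two. For each $j$ there is exactly one monomial that omits only $\pi(j)$, and it has the sign $(-1)^j$. Hence
$$\Theta=(n+1)\sum_\pi\sgn(\pi)\,v_{\pi(1)}\otimes\dots\otimes v_{\pi(n)}.$$
This expression is alternating in $v_0,\dots,v_n$ and affine in each of them. Our $n+1$ points lie in an affine space of dimension $n-1$, so one of them is an affine combination of the others. Thus $\Theta=0$.
\end{proof}

\subsection{The vanishing theorem}\label{vanish}

\begin{thm}\label{van}
Let $\Bbbk=\Q$, or let $\Bbbk=\F_p$ with $p>Q(n)$. If there is an $n$-intertwining homotopy from $f:Z\to X$ to $g:Z\to X$, then
$$(g^*a_1-f^*a_1)\smile\dots\smile(g^*a_n-f^*a_n)=0$$
for all homogeneous classes $a_1,\dots,a_n\in H^*(X;\Bbbk)$.
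\end{thm}

\begin{proof}
Represent $a_i$ by a map to $K_{d_i}$ and put $b_i=a_ig-a_if:Z\to K_{d_i}$. We show that the pointwise product $b=b_1\cdots b_n$ is null-homotopic. Since Lemma~\ref{identity} holds one point $z$ at a time, we use a complex whose product is also pointwise.

\emph{Step 1: a double complex.}
For a closed set $A\subset Z$, let $C_j(A)$ be the direct sum over $d$ of the vector spaces of maps $A\times I^j\to K_d$ that vanish whenever one of the coordinates $t_1,\dots,t_j$ is $0$. Put
$$\partial\xi=\sum_{i=1}^j(-1)^{i-1}\xi|_{t_i=1},\qquad (\xi\xi')(z,t,t')=\xi(z,t)\,\xi'(z,t').$$
This makes $C_*(A)$ a differential graded algebra. A map $A\to K_d$ lies in $\partial C_1(A)$ exactly when it is null-homotopic.

Let $j\ge1$. For closed sets $A'\subset A$, the restriction $C_j(A)\to C_j(A')$ is onto. To see this, apply Borsuk's theorem with $t_1$ as the time parameter. Together with the pasting lemma, this gives an exact sequence
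$$0\to C_j(A\cup B)\to C_j(A)\oplus C_j(B)\to C_j(A\cap B)\to0$$
for any closed sets $A$ and $B$. By the usual induction on the number of sets, the augmented \v Cech complex
\begin{equation}\label{cech}
0\to C_j(Z)\to\check C^0(C_j)\xrightarrow{\ \delta\ }\check C^1(C_j)\xrightarrow{\ \delta\ }\cdots
\end{equation}
of the finite closed cover $\{A_q\}$ is exact for $j\ge1$. Here
$$\check C^k(C_j)=\prod_{(q_0,\dots,q_k)}C_j(A_{q_0}\cap\dots\cap A_{q_k}),$$
the product being over all tuples. The direct sum of all $\check C^k(C_j)$, with the differential $D=\delta+(-1)^k\partial$ and the \v Cech cup product, is a differential graded algebra containing $C_*(Z)$.

\emph{Step 2: $b$ is a $D$-boundary.}
All $q\le Q$ are invertible in $\Bbbk$. By Lemma~\ref{rounding}(3), the formula
$$\eta_i^q(z,t)=q^{-1}a_i(h_q(z,t))-a_i(f(z)),\qquad z\in A_q,$$
defines $\eta_i\in\check C^0(C_1)$ with $\partial\eta_i=b_i$. Then $D\eta_i=\delta\eta_i+b_i$. Hence $b$ is $D$-homologous, up to sign, to the \v Cech $n$-cocycle $u$ given by
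$$u(q_0,\dots,q_n)=\prod_{i=1}^n\bigl(\eta_i^{q_i}-\eta_i^{q_{i-1}}\bigr).$$
It takes values in the presheaf $\ker\partial\subset C_n$.

For each linear order on $\{1,\dots,Q\}$, the cocycle $u$ is cohomologous, in the \v Cech complex of this presheaf, to the alternating cochain that agrees with $u$ on increasing tuples. Averaging over the $Q!$ orders shows that $u$ is cohomologous to its antisymmetrization
$$(\Alt u)(q_0,\dots,q_n)=\frac1{(n+1)!}\sum_\pi\sgn(\pi)\,u(q_{\pi(0)},\dots,q_{\pi(n)}).$$
The value of the last sum at $(z,t_1,\dots,t_n)$ is the image of the sum in Lemma~\ref{identity} under the linear map
$$(x_1,\dots,x_n)\mapsto a_1(x_1)\cdots a_n(x_n).$$
Thus $\Alt u=0$. So $u$ is the \v Cech coboundary of a cochain killed by $\partial$. It follows that $b=Dy$ for some $y=y_0+\dots+y_m$ with $y_k\in\check C^k(C_{k+1})$.

\emph{Step 3: descent.}
Comparing components gives $\delta y_m=0$. If $m>0$, then $y_m=\delta y'$ by \eqref{cech}, and replacing $y$ by $y-Dy'$ lowers $m$. So we may assume that $m=0$. Then $y\in C_1(Z)$ by \eqref{cech}, and $\partial y=b$. Hence $b$ is null-homotopic.
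\end{proof}

The following corollary contains Theorem~\ref{A}. As usual, a zero-divisor is a class in $H^*(X\times X;\Bbbk)$ that vanishes on the diagonal.

\begin{cor}\label{bounds}
Let $\Bbbk=\Q$, or let $\Bbbk=\F_p$ with $p>Q(n)$.
\begin{enumerate}
\item If a product of $n$ classes of positive degree in $H^*(X;\Bbbk)$ is non-zero, then $\idcat(X)\ge n$.
\item If a product of $n$ zero-divisors in $H^*(X\times X;\Bbbk)$ is non-zero, then $\idTC(X)\ge n$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Theorem~\ref{van} to the identity and a constant map. For (2), suppose that $H$ is an $n$-intertwining homotopy from the first projection to the second. As in~\cite{DJ}, consider $(x,y,t)\mapsto H(x,y,t)\times\delta_y$. This is an $n$-intertwining homotopy in $X\times X$ from the identity to the map $g(x,y)=(y,y)$. Since $g^*$ kills all zero-divisors, Theorem~\ref{van} shows that any product of $n$ of them vanishes.
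\end{proof}

\subsection{Smaller primes}
For the remaining primes, the answer depends on the coincidences among sub-sums of the weights.

\begin{defn}\label{nu}
A \emph{$p$-weighting} of $\lambda\in\Delta^{n-1}$ is a vector $w\in\F_p^n$ such that $\sum w_i=1$, and $w(S)=w(S')$ whenever $\lambda(S)=\lambda(S')$. We denote by $\nu(p)$ the least $n$ for which some $\lambda\in\Delta^{n-1}$ has no $p$-weighting.
\end{defn}

The vector of $p$ equal weights has no $p$-weighting, so $\nu(p)\le p$. By duality, $\lambda$ has no $p$-weighting exactly when $\one$ lies in the $\F_p$-span of the vectors $\one_S-\one_{S'}$ with $\lambda(S)=\lambda(S')$.

\begin{prop}\label{small}
For each $n$ there is a number $N(n)$ with the following property. If $n<\nu(p)$ and $X$ is compact with $\idcat(X)<n$, then the mod $p$ cup-length of $X$ is less than $N(n)$.
\end{prop}

\begin{proof}
For $\lambda\in\Delta^{n-1}$, let $4r_\lambda$ be the least distance between two distinct numbers of the form $\lambda(S)$. Let $D_\lambda\subset\Delta^{n-1}$ be the closed $\ell^1$-ball of radius $r_\lambda$ around $\lambda$. By compactness, finitely many of these balls cover $\Delta^{n-1}$. Let $N(n)$ be their number.

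Fix one of these balls and a $p$-weighting $w$ of its center $\lambda$. Let $Y_\lambda$ be the image of the map
$$D_\lambda\times X^n\to\B_n(X),\qquad(\kappa,x_1,\dots,x_n)\mapsto\sum\kappa_i\delta_{x_i}.$$
The formal sum $\sum w_ix_i$ depends only on the image. Indeed, suppose that $\sum\kappa_i\delta_{x_i}=\sum\kappa_i'\delta_{x_i'}$. For $x\in X$ put $S=\{i\mid x_i=x\}$ and $S'=\{i\mid x'_i=x\}$. Then $\kappa(S)=\kappa'(S')$, so $|\lambda(S)-\lambda(S')|\le2r_\lambda$. Hence $\lambda(S)=\lambda(S')$ and $w(S)=w(S')$.

Since $D_\lambda\times X^n$ is compact, its map onto $Y_\lambda$ is a quotient map. Thus every map $a:X\to K_d$, with $\Bbbk=\F_p$, extends to a continuous map $Y_\lambda\to K_d$ by the formula $\sum w_ia(x_i)$.

Let $H$ be an $n$-intertwining homotopy from the identity to a constant map. The $N(n)$ closed sets
$$\{z\in X\mid H(z,t)\in Y_\lambda\text{ for all }t\}$$
cover $X$. On each of them every map $a:X\to K_d$ with $d>0$ is null-homotopic, and therefore it is null-homotopic on a neighborhood as well. The standard argument with relative cup products shows that a product of $N(n)$ classes of positive degree vanishes.
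\end{proof}

\section{Upper Bounds}\label{Up}

\subsection{Acyclic maps}
We first show that the part of the fundamental group that is invisible to homology costs at most a factor of two in the number of pieces. This extends Jauhari's computation for Higman's group~\cite{J}, which is an instance of the case where $Y$ is a point. A map is \emph{acyclic} if its homotopy fiber has the integral homology of a point.

\begin{prop}\label{acyclic}
If $\phi:X\to Y$ is an acyclic map of connected finite polyhedra, then
$$\idcat(X)\le2\cat(Y)+1\quad\text{and}\quad\idTC(X)\le2\TC(Y)+1.$$
\end{prop}

\begin{proof}
The space $SP^2(X)$ is the homotopy pushout of
$$X\longleftarrow X\times BS_2\longrightarrow(X\times X)\times_{S_2}ES_2.$$
The map $\phi$ induces acyclic maps on all three terms. Hence $SP^2(\phi)$ induces isomorphisms in homology with all local coefficients. It is also an isomorphism on fundamental groups, since $\pi_1(SP^2(X))=H_1(X)$ (see~\cite{KT}). So it is a homotopy equivalence.

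Cover $Y\times Y$ by $\TC(Y)+1$ open sets on which the projections are homotopic, and let $U_i\subset X\times X$ be their preimages. On $U_i$ there is a homotopy $H_i$ in $SP^2(X)$ from $(x,y)\mapsto2x$ to $(x,y)\mapsto2y$.

We embed $SP^2(X)$ in $\B_2(X)$ by giving both points the weight $1/2$. Paths in $SP^2(X)$ lift to $X\times X$~\cite[II.6.2]{Br}, so they are resolvable. For a partition of unity $\{\psi_i\}$ subordinate to $\{U_i\}$, the sum $\sum\psi_iH_i$ is then a $(2\TC(Y)+2)$-intertwining homotopy between the projections. The proof for $\idcat$ is the same.
\end{proof}

For example, every homology sphere has $\idTC\le5$, and $\idTC\le3$ if its dimension is odd, whatever its fundamental group is.

\subsection{Moore spaces}
Let $p$ be an odd prime. We realize $M=S^3\cup_pe^4$ as the unreduced suspension of a finite polyhedron $A\simeq S^2\cup_pe^3$, with the north pole $*$ as the base point. Since $\pi_4(M)=0$ and $\pi_3(M)=\Z/p$, the identity has order $p$ in the group $[M,M]$.

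\begin{prop}\label{moore}
For all $k$, we have $\idTC(M^k)\le\nu(p)-1$.
\end{prop}

\begin{proof}
Let $n=\nu(p)$ and take $\lambda\in\Delta^{n-1}$ with no $p$-weighting. Call a path of measures a \emph{$\lambda$-path} if it has a resolution with weights $\lambda$. Ordinary paths are $\lambda$-paths. The concatenation of two $\lambda$-paths at a Dirac measure is a $\lambda$-path.

Let $L$ be the space of $\lambda$-paths in $\B_n(M)$ from $\delta_*$ to $\delta_*$. Concatenation makes the set $[A,L]$ a monoid. The map
$$\Phi:(\Omega M)^n\to L,\qquad\Phi(\gamma)(t)=\sum\lambda_i\delta_{\gamma_i(t)},$$
preserves concatenation.

Fix $a_0\in A$. For $a\in A$, let $\omega(a)$ be the loop that goes down the meridian of $a$ and returns along the meridian of $a_0$. The map $\omega:A\to\Omega M$ is adjoint to the identity of $M$, so it has order $p$ in $[A,\Omega M]$. Consider the homomorphism
$$\theta:\Z^n\to[A,L],\qquad\theta(v)=[\Phi\circ(\omega^{v_1},\dots,\omega^{v_n})].$$
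Its kernel is a subgroup containing $p\Z^n$. The class $\theta(\one_S)$ is represented by the map
$$a\mapsto\lambda(S)\,\delta_{\omega(a)(\cdot)}+(1-\lambda(S))\,\delta_*,$$
which depends only on $\lambda(S)$. So the kernel contains $\one_S-\one_{S'}$ whenever $\lambda(S)=\lambda(S')$. By the choice of $\lambda$, it contains $\one$. This means that $\omega$, viewed as a family of ordinary loops, is null-homotopic in $L$.

For a point $z$ on the meridian of $a$, let $\alpha_z$ be the path up this meridian to $*$. Let $\beta_z$ be the path that goes down to the south pole and then up the meridian of $a_0$. The family $\alpha$ is continuous away from the south pole, and $\beta$ is continuous away from the north pole.

On a band around the equator, $\beta_z$ is homotopic to $\alpha_z\cdot\omega(a)$ with fixed endpoints, continuously in $z$. Hence, on this band, the families $\alpha$ and $\beta$ are homotopic through families of $\lambda$-paths from $\delta_z$ to $\delta_*$. Use $\alpha$ north of the band, use $\beta$ south of it, and use the latitude as the parameter of this homotopy inside it. We obtain a continuous family of $\lambda$-paths from $\delta_z$ to $\delta_*$ for all $z\in M$.

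In $M^k$, move the coordinates of $x$ to $*$ one after another by these paths. Then follow the corresponding path for $y$ backwards. The result is a $\lambda$-path from $\delta_x$ to $\delta_y$ that depends continuously on $(x,y)$.
\end{proof}

\section{Some Computations}\label{Comp}

\subsection{Spaces with large rational cup-length}
By Theorem~\ref{A}, we have $\idTC(X)=\dTC(X)=\TC(X)$ whenever $\TC(X)$ equals the rational zero-divisor cup-length. The same holds for the three categories whenever $\cat(X)$ equals the rational cup-length. The classical computations in~\cite{Fa,FTY,FG} therefore give the following.

\begin{cor}
\begin{enumerate}
\item $\idTC(S^d)$ is $1$ for odd $d$ and $2$ for even $d>0$.
\item $\idcat(T^k)=\idTC(T^k)=k$ for the $k$-torus.
\item $\idTC(\Sigma_g)=4$ for the orientable surface of genus $g\ge2$.
\item $\idcat(X)=k$ and $\idTC(X)=2k$ for every closed simply connected symplectic manifold $X$ of dimension $2k$, in particular for $\C P^k$.
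\item For the space of $k\ge2$ distinct ordered points in $\R^d$, $d\ge2$, the value of $\idTC$ is $2k-2$ for odd $d$ and $2k-3$ for even $d$.
\end{enumerate}
\end{cor}

In particular, $\idcat$ and $\idTC$ take every non-negative integer value. In view of Theorem~\ref{B}, the gap between $\vdTC$ and $\idTC$ can be arbitrary.

\subsection{The growth of $\nu(p)$}
We use a theorem of Alon and Vu~\cite{AV}: the largest absolute value of an entry of the inverse of an invertible $r\times r$ matrix with entries $0,1$ is $r^{(1/2+o(1))r}$.

\begin{prop}\label{growth}
We have $p\le\nu(p)^{\nu(p)/2}$, and
$$\nu(p)=(2+o(1))\frac{\log p}{\log\log p}.$$
\end{prop}

\begin{proof}
\emph{The lower bound.} Suppose that $\lambda\in\Delta^{n-1}$ has no $p$-weighting. Among the vectors $\one_S-\one_{S'}$ with $\lambda(S)=\lambda(S')$, choose a basis $\rho_1,\dots,\rho_s$ of their rational span. These vectors are orthogonal to $\lambda$, while $\one$ is not. So the matrix with rows $\rho_1,\dots,\rho_s,\one$ has a non-zero minor $m_0$ of size $s+1$. By Hadamard's inequality, $|m_0|\le n^{n/2}$.

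By Cramer's rule, there is $w\in m_0^{-1}\Z^n$ orthogonal to all $\rho_i$ with $\sum w_i=1$. If $p$ did not divide $m_0$, the reduction of $w$ would be a $p$-weighting. Thus $p\le n^{n/2}$, which gives the asymptotic lower bound.

\emph{The upper bound.} Consider lists $u=(u_1,\dots,u_n)$ of rational numbers with $u_1=1$ and denominators prime to $p$. Call $u$ \emph{rigid} if the following holds: every $w\in\F_p^n$ that satisfies all linear relations with coefficients $0,\pm1$ satisfied by $u$ equals $w_1u$ mod $p$. If a rigid list has non-negative terms and its sum is $0$ mod $p$, then $u/\sum u_i$ has no $p$-weighting. We construct a short list of this kind.

Let $p$ be large and put $r=\lfloor\log p/(\log\log p)^3\rfloor$. Take an invertible $r\times r$ matrix $W$ with entries $0,1$ such that the entry $\beta$ of $W^{-1}$ of largest absolute value satisfies $|\beta|=r^{(1/2+o(1))r}$. Let $\mathbf v$ be a column of $W^{-1}$ containing $\beta$. Since $|\det W|\le r^{r/2}<p$, the matrix $W$ is invertible mod $p$. The following operations preserve rigidity:
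\begin{itemize}
\item[(a)] changing the sign of a term other than $u_1$;
\item[(b)] appending a signed sum of some of the terms;
\item[(c)] appending the $r$ coordinates of $u_l\mathbf v$, for some $l$.
\end{itemize}
For (c), note that $W(u_l\mathbf v)$ is $u_l$ times a basis vector. These are $r$ relations with coefficients $0,\pm1$, and they determine the new terms mod $p$. One of the new terms is $\beta u_l$, and none is larger in absolute value.

Let $J=\lfloor|\beta|/2\rfloor$, and let $m$ be the least integer with $J^m>p$. By the pigeonhole principle, there are $l<m$ and integers $d_0,\dots,d_l$ with $|d_j|<J$ and $d_0\ne0$ such that
$$x=d_0\beta^l+d_1\beta^{l-1}+\dots+d_l\equiv0\pmod p.$$

Start with the rigid list $1,1,2,4,\dots,2^j$, where $2^j\le J<2^{j+1}$. Its sum is at most $|\beta|$, and each $d_i$ is a signed sum of its terms. Append $x_0=d_0$. Then successively append $x_{i+1}=\beta x_i+d_{i+1}$, using (c) and (b), until $x_l=x$ is reached. By induction,
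$$|x_{i+1}|\ge|\beta x_i|/2\ge2|x_i|\ge2.$$
The step that produces $x_{i+1}$ adds terms whose absolute values sum to at most $(2r+1)|x_{i+1}|$. So the sum $T$ of the absolute values of all terms so far satisfies
$$T\le|\beta|+(4r+2)|x|<\beta^2|x|.$$

Now apply (c) to $x$ and then to $\beta x$. All $2r$ new terms are $0$ mod $p$, and the sum $T_0$ of their absolute values is at least $\beta^2|x|>T$. Replace all terms by their absolute values and append $T_0-T$. The resulting list is rigid and non-negative, and its sum is $2T_0\equiv0\pmod p$.

Its length is at most $m(r+1)+2r+\log_2J+4$. We have
$$m\le\frac{\log p}{\log J}+1,\qquad\log J=\Bigl(\frac12+o(1)\Bigr)r\log r,\qquad\log r\sim\log\log p.$$
Also $r\log r=o(\log p/\log\log p)$. Hence the length is at most $(2+o(1))\log p/\log\log p$.
\end{proof}

\subsection{Powers of Moore spaces}

\begin{proof}[Proof of Theorem~\ref{C}]
The mod $p$ cup-length of $M^k$ is $k$. If $k\ge N(\nu(p)-1)$, then Propositions~\ref{small} and~\ref{moore} give
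$$\nu(p)-1\le\idcat(M^k)\le\idTC(M^k)\le\nu(p)-1.$$

By~\cite[Theorem 4.7]{DJ}, we have $\dcat(X)\ge n$ if there are $n$ classes of positive degree with non-zero product that extend over the diagonal embedding $X\to SP^{n!}(X)$. For $n=p-1$, every mod $p$ class $a$ extends, by the formula
$$\sum x_j\mapsto(n!)^{-1}\sum a(x_j).$$
Hence $\dTC(M^k)\ge\dcat(M^k)\ge p-1$ for $k\ge p-1$. The asymptotic formula is Proposition~\ref{growth}.
\end{proof}

\begin{ex}
The lists $(1,1,1)$, $(1,1,1,2)$ and $(1,1,2,3)$ are rigid, with sums $3$, $5$ and $7$. A determinant with entries $0,\pm1$ is at most $2$ in size two and at most $4$ in size three. So the proof of Proposition~\ref{growth} gives $\nu(3)=3$ and $\nu(5)=\nu(7)=4$.

Thus a robot made of four pieces of weights $\frac17,\frac17,\frac27,\frac37$ can navigate on every power of the mod $7$ Moore space. On high powers three pieces do not suffice, and without intertwining the robot needs at least seven.
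\end{ex}

\section{Epilogue}\label{Epi}

Theorem~\ref{B} determines the varying invariants for all spaces. For the intertwining invariants, Theorem~\ref{A} and Proposition~\ref{acyclic} point to a largely homological nature, but we do not have a formula for general $X$.

The first open case concerns Massey products. The Heisenberg $3$-manifold has rational cup-length $2$ and LS-category $3$.

\begin{question}
Is $\idcat$ of the Heisenberg manifold equal to $2$ or to $3$?
\end{question}

Corollary~\ref{bounds} holds mod $p$ for $p>Q(n)=n^{O(n^2)}$. By Propositions~\ref{moore} and~\ref{growth}, it fails for all odd primes up to $n^{(1/2-o(1))n}$.

\begin{question}
Does Corollary~\ref{bounds} hold mod $p$ whenever $n<\nu(p)$?
\end{question}

Finally, the proof of Proposition~\ref{moore} uses the suspension structure of the factors. It does not apply to lens spaces $L^d_p$, for which Dranishnikov~\cite{Dr} proved that $\dcat(L^d_p)=p-1$ when $p$ is prime and $d>p$.

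\begin{question}
How does $\idcat(L^d_p)$ pass from the range $d<p$ to the range $d\gg p$? Is it $O(\log p)$ in the former?
\end{question}

\begin{thebibliography}{FTY}

\bibitem[AV]{AV} N. Alon, V. H. Vu, \emph{Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs}, J. Combin. Theory Ser. A 79 (1997), 133--160.

\bibitem[Bo]{Bo} R. Bott, \emph{On a topological obstruction to integrability}, Proc. Sympos. Pure Math. 16, Amer. Math. Soc., 1970, 127--131.

\bibitem[Br]{Br} G. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem[Dr]{Dr} A. Dranishnikov, \emph{On distributional topological complexity of groups and manifolds}, arXiv:2509.16759.

\bibitem[DJ]{DJ} A. Dranishnikov, E. Jauhari, \emph{Distributional topological complexity and LS-category}, arXiv preprint, January 2024.

\bibitem[Fa]{Fa} M. Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. 29 (2003), 211--221.

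\bibitem[FG]{FG} M. Farber, M. Grant, \emph{Topological complexity of configuration spaces}, Proc. Amer. Math. Soc. 137 (2009), 1841--1847.

\bibitem[FTY]{FTY} M. Farber, S. Tabachnikov, S. Yuzvinsky, \emph{Topological robotics: motion planning in projective spaces}, Int. Math. Res. Not. (2003), no. 34, 1853--1870.

\bibitem[J]{J} E. Jauhari, \emph{Intertwining category and complexity}, arXiv:2406.12265.

\bibitem[KT]{KT} S. Kallel, W. Taamallah, \emph{The geometry and fundamental group of permutation products and fat diagonals}, Canad. J. Math. 65 (2013), 575--599.

\bibitem[KW]{KW} B. Knudsen, S. Weinberger, \emph{Analog category and complexity}, arXiv:2401.15667.

\bibitem[Ko]{Ko} Y. Kodama, \emph{Note on an absolute neighborhood extensor for metric spaces}, J. Math. Soc. Japan 8 (1956), 206--215.

\bibitem[Mc]{Mc} M. C. McCord, \emph{Classifying spaces and infinite symmetric products}, Trans. Amer. Math. Soc. 146 (1969), 273--298.

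\end{thebibliography}

\end{document}
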